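\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}[1]{\lVert #1\rVert}

\begin{document}
\title[Two-dimensional generalized MHD system]{A short proof of global regularity for the two-dimensional generalized magnetohydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamazaki proved that the two-dimensional magnetohydrodynamics system with dissipation $\Lambda^{2\alpha}$, $\alpha>\frac13$, and Laplacian magnetic diffusion is globally regular. We give a short proof which needs no preliminary gain of regularity for the magnetic field: the basic $H^1$-bound already controls the vorticity in $L^3$, and this suffices. One more energy estimate covers every $\alpha>0$ and every diffusion power $\beta\in[1,\frac32]$, without heat kernel bounds or maximal regularity.
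\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note concerns the generalized magnetohydrodynamics (MHD) system in $\R^2$,
\begin{equation}\label{mhd}
\begin{cases}
\partial_t u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi+\nu\Lambda^{2\alpha}u=0,\\
\partial_t b+(u\cdot\nabla)b-(b\cdot\nabla)u+\eta\Lambda^{2\beta}b=0,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $\pi$, and $\Lambda^\gamma$ is the Fourier multiplier with symbol $|\xi|^\gamma$. We write $w=\nabla\times u$ for the vorticity and $j=\nabla\times b$ for the current.

Global regularity is classical when $\alpha=\beta=1$ (cf.\ \cite{ST}). Tran, Yu and Zhai \cite{TYZ} obtained it for $\alpha\ge\frac12$, $\beta\ge1$, among other cases. Yamazaki \cite{Y} then treated the following two ranges:
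\begin{enumerate}
\item $\alpha>\frac13$, $\beta=1$;
\item $0<\alpha\le\frac13$, $1<\beta\le\frac32$, $2\beta+\frac{2\alpha}{1-\alpha}>3$.
\end{enumerate}
At the same time Jiu and Zhao \cite{JZ1} covered $0\le\alpha<\frac12$, $\beta\ge1$, $3\alpha+2\beta>3$ (cf.\ also \cite{YX}). Later work reached $\alpha>0$, $\beta=1$ in \cite{F}, and $\nu=0$, $\beta>1$ in \cite{CWY,JZ2}. Logarithmic refinements are given in \cite{DYYZ,Ye,YZ}.

For $\beta=1$ and $\alpha<\frac12$, the proofs known to us all begin with an $H^1$-bound and then improve the regularity of $b$, in order to control the force $(b\cdot\nabla)j$ in the vorticity equation. The improvement comes from fractional product estimates in \cite{JZ1,Y}. In the approach of \cite{F}, as presented in \cite[Section 2]{YZ}, it comes from an $L^\infty$-bound on $b$ and maximal $L^q_tL^p_x$-regularity for the heat equation. Our main point is that for $\alpha>\frac13$ this whole stage can be omitted. We prove the two theorems of \cite{Y}, the second in a wider range.

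\begin{theorem}\label{t1}
Suppose that $\nu,\eta>0$, $\alpha>\frac13$, $\beta=1$ and $s\ge3$. For any divergence-free $u_0,b_0\in H^s(\R^2)$, the system \eqref{mhd} has a unique global strong solution, and for every $T<\infty$
\begin{equation}\label{class}
\begin{aligned}
u&\in C([0,T];H^s(\R^2))\cap L^2(0,T;H^{s+\alpha}(\R^2)),\\
b&\in C([0,T];H^s(\R^2))\cap L^2(0,T;H^{s+\beta}(\R^2)).
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
The same conclusion holds whenever $\nu,\eta>0$, $\alpha>0$, $1\le\beta\le\frac32$ and $s\ge3$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The new step for Theorem \ref{t1} is Proposition \ref{p32}, where the threshold $\frac13$ comes from one application of H\"older's inequality. As in \cite{Y}, we retain the dissipation in an $L^p$-estimate of $w$, but we let it absorb $|w|^{p/2}$ rather than $|w|$. The $H^1$-bound is well known (cf.\ \cite{CW,TYZ}). That an $L^p$-bound on $w$ with $p>\frac1\alpha$ closes the $H^2$-estimate is already used in \cite{JZ1}. We prove both facts below.

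\item For Theorem \ref{t2} we bound $\nabla j$ in $L^p$ linearly in terms of $w$, following the strategy of \cite{F}, but we obtain this from an $L^2$-estimate of $\partial_tb$. Yuan and Zhao \cite{YZ} estimate the closely related quantity $\Delta b+(b\cdot\nabla)u$, using $L^p$-bounds on $w$ and $\nabla j$ as input. With $\partial_tb$ the order can be reversed.

\item In \cite{Y} the time integrability in \eqref{class} is written over $[0,\infty)$, while it is proved on bounded intervals. It has to be understood in the latter sense. Indeed, take $b_0=0$ and $\hat u_0=i\xi^\perp|\xi|^{\alpha-2}e^{-|\xi|^2}$. The circular flow $u=e^{-\nu t\Lambda^{2\alpha}}u_0$ solves \eqref{mhd} with $b=0$, and $\int_0^\infty\n{u}_{L^2}^2dt=c\int|\xi|^{-2}e^{-2|\xi|^2}d\xi=\infty$.
\end{enumerate}
\end{remark}

Section 2 contains notation and classical tools. The two theorems are proved in Sections 3 and 4.

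\section{Preliminaries}

We set $U=(u,b)$. The notation $X\lesssim Y$ means $X\le cY$. Constants may depend on the parameters, the exponents, the initial data and a fixed finite time $T$, but not on $t\in[0,T)$.

We use the Sobolev inequality in $\R^2$ (cf.\ \cite[Chapter 1]{BCD}),
\begin{equation}\label{sob}
\n{f}_{L^{2/(1-a)}}\lesssim\n{\Lambda^af}_{L^2},\qquad 0\le a<1,
\end{equation}
which gives $H^1\subset L^q$ for $2\le q<\infty$. By Plancherel's theorem, $\n{f}_{H^a}\lesssim\n{f}_{L^2}+\n{\Lambda^\gamma f}_{L^2}$ for $0\le a\le\gamma$, and for every $\epsilon>0$
\begin{equation}\label{int}
\n{f}_{H^a}^2\le\epsilon\n{\Lambda^\gamma f}_{L^2}^2+c(\epsilon)\n{f}_{L^2}^2,\qquad 0\le a<\gamma.
\end{equation}
We also use the Calder\'on--Zygmund inequality for divergence-free fields,
\begin{equation}\label{cz}
\n{\nabla u}_{L^p}\lesssim\n{w}_{L^p},\qquad 1<p<\infty.
\end{equation}

The first lemma is the Stroock--Varopoulos inequality (cf.\ also \cite{CC,J}).

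\begin{lemma}\label{sv}
If $0<\alpha<1$, $2\le p<\infty$ and $f\in H^2(\R^2)$, then
\[
\int|f|^{p-2}f\,\Lambda^{2\alpha}f\,dx\ge\frac{4(p-1)}{p^2}\n{\Lambda^\alpha(|f|^{p/2})}_{L^2}^2.
\]
\end{lemma}

\begin{proof}
For real $y<z$, the Cauchy--Schwarz inequality gives
\[
\big(|z|^{\frac p2}-|y|^{\frac p2}\big)^2\le\frac{p^2}4(z-y)\int_y^z|r|^{p-2}dr
=\frac{p^2}{4(p-1)}(z-y)\big(|z|^{p-2}z-|y|^{p-2}y\big).
\]
Insert this in the identity
\[
\int\Lambda^\alpha f\,\Lambda^\alpha g\,dx=c(\alpha)\iint\frac{(f(x)-f(x'))(g(x)-g(x'))}{|x-x'|^{2+2\alpha}}\,dx\,dx',
\]
which holds on $H^\alpha$ by Plancherel's theorem. It applies here because $f$ is bounded, so that $|f|^{p-2}f$ and $|f|^{p/2}$ belong to $H^1$.
\end{proof}

As in \cite{Y}, we start from the standard local theory, obtained by the energy method of \cite[Chapter 3]{MB} (cf.\ also \cite{JC,W}). For $\nu,\eta,\alpha,\beta>0$ and divergence-free data in $H^s$, $s\ge3$, there is a unique maximal solution on an interval $[0,T^*)$. It satisfies \eqref{class} for each $T<T^*$, and its $H^s$-norm is unbounded if $T^*<\infty$. From now on $U$ denotes this solution.

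Let $D$ be a spatial derivative of order at most two, or $D=(1-\Delta)^{s/2}$. Apply $D$ to \eqref{mhd} and pair with $DU$. The pressure and the top-order transport terms cancel by incompressibility, leaving
\begin{equation}\label{en}
\begin{aligned}
&\frac12\frac{d}{dt}\n{DU}_{L^2}^2+\nu\n{\Lambda^\alpha Du}_{L^2}^2+\eta\n{\Lambda^\beta Db}_{L^2}^2\\
&\quad=\int\big([D,b\cdot\nabla]b-[D,u\cdot\nabla]u\big)\cdot Du
+\big([D,b\cdot\nabla]u-[D,u\cdot\nabla]b\big)\cdot Db\,dx.
\end{aligned}
\end{equation}
At order $s$ this is justified by Friedrichs' mollifier lemma, since $U$ is Lipschitz in $x$. The usual continuation criterion follows.

\begin{lemma}\label{cont}
If $T^*<\infty$, then $\int_0^{T^*}\n{U}_{H^\sigma}dt=\infty$ for every $\sigma\in(2,3]$.
\end{lemma}

\begin{proof}
Let $D=(1-\Delta)^{s/2}$, with symbol $\langle\xi\rangle^s$. By the mean value theorem,
\[
\big|\langle\xi\rangle^s-\langle\zeta\rangle^s\big|\,|\zeta|\lesssim|\xi-\zeta|\langle\zeta\rangle^s+\langle\xi-\zeta\rangle^s|\zeta|.
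\]
Young's convolution inequality therefore bounds each commutator in \eqref{en} in $L^2$ by $c\n{\widehat{\nabla U}}_{L^1}\n{U}_{H^s}\lesssim\n{U}_{H^\sigma}\n{U}_{H^s}$. If the integral were finite, Gronwall's inequality would bound $\n{U}_{H^s}$ on $[0,T^*)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Fix a finite $T\le T^*$. We allow any $\beta\ge1$ in the three propositions, so that nothing has to be repeated in Section 4.

\begin{proposition}\label{p31}
Let $\alpha>0$ and $\beta\ge1$. Then
\[
\sup_{t<T}\n{U(t)}_{H^1}^2+\int_0^T\n{u}_{H^{1+\alpha}}^2+\n{b}_{H^2}^2\,dt<\infty.
\]
\end{proposition}

\begin{proof}
With $D=1$, \eqref{en} shows that $\sup_{t<T}\n{U}_{L^2}$ and $\int_0^T\n{\Lambda^\beta b}_{L^2}^2dt$ are finite. Hence so is $\int_0^T\n{\nabla b}_{L^2}^2dt$.

Next take $D=\partial_k$ and sum over $k$. The only term without $b$ has integrand $-\sum_{k,l}(M^2)_{kl}M_{kl}$, where $M_{kl}=\partial_ku_l$. It vanishes because $M$ is a trace-free $2\times2$ matrix, so that $M^2=-(\det M)I$. The other integrands are bounded by $c|\nabla u||\nabla b|^2$. Since $\n{f}_{L^4}^2\lesssim\n{f}_{L^2}\n{f}_{H^1}$ by \eqref{sob}, we get
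\begin{align*}
&\frac12\frac d{dt}\n{\nabla U}_{L^2}^2+\nu\n{\Lambda^\alpha\nabla u}_{L^2}^2+\eta\n{\Lambda^\beta\nabla b}_{L^2}^2
\le c\n{\nabla u}_{L^2}\n{\nabla b}_{L^2}\n{\nabla b}_{H^1}\\
&\qquad\le\frac\eta2\n{\Lambda^\beta\nabla b}_{L^2}^2+c\big(1+\n{\nabla b}_{L^2}^2\big)\n{\nabla U}_{L^2}^2.
\end{align*}
The claim follows from Gronwall's inequality.
\end{proof}

Suppose now that $\alpha\le\frac12$. The vorticity is continuous in time with values in $H^2$, is $C^1$ in time with values in $H^1$, and solves
\[
\partial_tw+(u\cdot\nabla)w+\nu\Lambda^{2\alpha}w=(b\cdot\nabla)j.
\]
Multiply by $|w|^{p-2}w$, where $2\le p<\infty$, and integrate. Lemma \ref{sv} and \eqref{sob} give a constant $\kappa>0$ such that
\begin{equation}\label{lp}
\frac1p\frac d{dt}\n{w}_{L^p}^p+\kappa\n{\,|w|^{p/2}}_{L^{2/(1-\alpha)}}^2\le\int|b|\,|\nabla j|\,|w|^{p-1}dx.
\end{equation}
The next proposition is the main step.

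\begin{proposition}\label{p32}
Let $\frac13<\alpha\le\frac12$ and $\beta\ge1$. Then $\sup_{t<T}\n{w(t)}_{L^3}<\infty$.
\end{proposition}

\begin{proof}
Define $q$ by
\[
\frac1q+\frac12+\frac16+\frac{1-\alpha}2=1,\qquad\text{that is,}\qquad\frac1q=\frac{3\alpha-1}6.
\]
Since $\frac13<\alpha\le\frac12$, we have $12\le q<\infty$. Thus $\n{b}_{L^q}\lesssim\n{b}_{H^1}\lesssim1$ by Proposition \ref{p31}. Put $v=|w|^{3/2}$, so that $|w|^2=|w|^{1/2}v$. By \eqref{lp} with $p=3$ and H\"older's inequality,
\begin{align*}
\frac13\frac d{dt}\n{w}_{L^3}^3+\kappa\n{v}_{L^{2/(1-\alpha)}}^2
&\le\n{b}_{L^q}\n{\nabla j}_{L^2}\n{w}_{L^3}^{1/2}\n{v}_{L^{2/(1-\alpha)}}\\
&\le\kappa\n{v}_{L^{2/(1-\alpha)}}^2+c\n{\nabla j}_{L^2}^2\n{w}_{L^3}.
\end{align*}
Hence $\frac d{dt}\n{w}_{L^3}^3\lesssim\n{\nabla j}_{L^2}^2(1+\n{w}_{L^3}^3)$. The coefficient $\n{\nabla j}_{L^2}^2$ is integrable on $(0,T)$ by Proposition \ref{p31}, so Gronwall's inequality applies.
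\end{proof}

\begin{proposition}\label{p33}
Let $\alpha>0$ and $\beta\ge1$. Suppose that $\sup_{t<T}\n{w(t)}_{L^p}<\infty$ for some $p\in[2,\infty)$ with $p>\frac1\alpha$. Then $T<T^*$.
\end{proposition}

\begin{proof}
Sum \eqref{en} over $D=\partial_k\partial_l$ and put $r=\frac{2p}{p-1}$. By the Leibniz rule and H\"older's inequality,
\begin{align*}
&\frac12\frac d{dt}\n{\nabla^2U}_{L^2}^2+\nu\n{\Lambda^\alpha\nabla^2u}_{L^2}^2+\eta\n{\Lambda^\beta\nabla^2b}_{L^2}^2\\
&\quad\lesssim\int|\nabla u||\nabla^2u|^2+|\nabla u||\nabla^2b|^2+|\nabla b||\nabla^2u||\nabla^2b|\,dx\\
&\quad\le\n{\nabla u}_{L^p}\n{\nabla^2u}_{L^r}^2+\n{\nabla u}_{L^2}\n{\nabla^2b}_{L^4}^2
+\n{\nabla b}_{L^2}\n{\nabla^2u}_{L^r}\n{\nabla^2b}_{L^{2p}}\\
&\quad\lesssim\n{\nabla^2u}_{H^{1/p}}^2+\n{\nabla^2b}_{H^{1-1/p}}^2.
\end{align*}
In the last step the first factor of each product is bounded, by the hypothesis and \eqref{cz} or by Proposition \ref{p31}. For the other factors we used \eqref{sob} with $a=\frac1p,\frac12,1-\frac1p$.

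Since $\frac1p<\alpha$ and $1-\frac1p<\beta$, inequality \eqref{int} gives
\[
\frac d{dt}\n{\nabla^2U}_{L^2}^2+\nu\n{\Lambda^\alpha\nabla^2u}_{L^2}^2+\eta\n{\Lambda^\beta\nabla^2b}_{L^2}^2\lesssim\n{\nabla^2U}_{L^2}^2.
\]
By Gronwall's inequality, $U\in L^2(0,T;H^\sigma)$ with $\sigma=2+\min\{\alpha,1\}$. Lemma \ref{cont} now excludes $T=T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $T^*<\infty$ and take $T=T^*$. If $\alpha>\frac12$, the hypothesis of Proposition \ref{p33} holds with $p=2$ by Proposition \ref{p31}. If $\frac13<\alpha\le\frac12$, it holds with $p=3$ by Proposition \ref{p32}. In both cases $T<T^*$, a contradiction. Thus $T^*=\infty$, and the local theory gives uniqueness and \eqref{class}.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Again fix a finite $T\le T^*$. In the two propositions below we assume $0<\alpha\le\frac12$ and $1\le\beta\le\frac32$. Set $A(t)=1+\n{U(t)}_{L^\infty}$. Since
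\[
\n{U}_{L^\infty}^2\lesssim\n{U}_{H^{1+\alpha/2}}^2\le\n{U}_{H^1}\n{U}_{H^{1+\alpha}},
\]
Proposition \ref{p31} shows that $A\in L^4(0,T)$.

\begin{proposition}\label{p41}
We have $\int_0^T\n{\partial_tb}_{H^1}^2dt<\infty$.
\end{proposition}

\begin{proof}
Project the velocity equation onto divergence-free fields. As $2\alpha\le1$, Proposition \ref{p31} gives
\[
\n{\partial_tu}_{L^2}\le\n{(u\cdot\nabla)u}_{L^2}+\n{(b\cdot\nabla)b}_{L^2}+\nu\n{\Lambda^{2\alpha}u}_{L^2}\lesssim A.
\]
The field $h=\partial_tb$ solves
\[
\partial_th+\eta\Lambda^{2\beta}h=\sum_k\partial_k\partial_t(b_ku-u_kb).
\]
Because $2\beta\le3\le s$, \eqref{mhd} and \eqref{class} show that $h\in C_tL^2\cap L^2_tH^\beta$ and $\partial_th\in L^2_tH^{-\beta}$ on compact subintervals of $[0,T)$. In particular $h(0)\in L^2$, and we may pair the equation with $h$:
\begin{align*}
\frac12\frac d{dt}\n{h}_{L^2}^2+\eta\n{\Lambda^\beta h}_{L^2}^2
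&\le cA\big(\n{h}_{L^2}+\n{\partial_tu}_{L^2}\big)\n{\nabla h}_{L^2}\\
&\le\frac\eta2\n{\Lambda^\beta h}_{L^2}^2+cA^2\n{h}_{L^2}^2+cA^4.
\end{align*}
Since $A\in L^4(0,T)$ and $\beta\ge1$, Gronwall's inequality gives the claim.
\end{proof}

\begin{proposition}\label{p42}
For every $p\in[2,\infty)$ we have $\sup_{t<T}\n{w(t)}_{L^p}<\infty$.
\end{proposition}

\begin{proof}
Put $G=1+\n{b}_{H^2}+\n{\partial_tb}_{H^1}$. By Propositions \ref{p31} and \ref{p41}, $G\in L^2(0,T)$.

The symbol $m(\xi)=|\xi|^2/(1+|\xi|^{2\beta})$ satisfies $|\nabla^km(\xi)|\le c(k)|\xi|^{-k}$ for all $k\ge0$, so it is an $L^p$-multiplier by Mikhlin's theorem (cf.\ \cite[Section 6.2]{G}). Also $\nabla j=(\Delta b_2,-\Delta b_1)$, because $\nabla\cdot b=0$. Using these two facts, then the magnetic equation, and finally \eqref{cz} and $H^1\subset L^p$, we obtain for almost every $t$
\begin{align*}
\n{\nabla j}_{L^p}&\lesssim\n{b}_{L^p}+\n{\Lambda^{2\beta}b}_{L^p}\\
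&\lesssim\n{b}_{L^p}+\n{\partial_tb}_{L^p}+A\n{\nabla b}_{L^p}+A\n{\nabla u}_{L^p}
\lesssim A\big(G+\n{w}_{L^p}\big).
\end{align*}
Dropping the dissipative term in \eqref{lp}, we find
\[
\frac1p\frac d{dt}\n{w}_{L^p}^p\le A\n{\nabla j}_{L^p}\n{w}_{L^p}^{p-1}\lesssim A^2G\big(1+\n{w}_{L^p}^p\big).
\]
Both $A^2$ and $G$ belong to $L^2(0,T)$, so Gronwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $T^*<\infty$ and take $T=T^*$. If $\alpha>\frac12$, the hypothesis of Proposition \ref{p33} holds with $p=2$ by Proposition \ref{p31}. If $\alpha\le\frac12$, it holds with $p=\frac2\alpha$ by Proposition \ref{p42}. Hence $T<T^*$, a contradiction, and the solution is global.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, and R. Danchin, \textit{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

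\bibitem{CW} C. Cao and J. Wu, \textit{Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion}, Adv. Math., \textbf{226} (2011), 1803--1822.

\bibitem{CWY} C. Cao, J. Wu, and B. Yuan, \textit{The 2D incompressible magnetohydrodynamics equations with only magnetic diffusion}, SIAM J. Math. Anal., \textbf{46} (2014), 588--602.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, \textit{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys., \textbf{249} (2004), 511--528.

\bibitem{DYYZ} C. Deng, Z. Ye, B. Yuan, and J. Zhao, \textit{Global regularity of 2D generalized incompressible magnetohydrodynamic equations}, arXiv:2206.12666.

\bibitem{F} J. Fan, H. Malaikah, S. Monaquel, G. Nakamura, and Y. Zhou, \textit{Global Cauchy problem of 2D generalized MHD equations}, Monatsh. Math., \textbf{175} (2014), 127--131.

\bibitem{G} L. Grafakos, \textit{Classical Fourier analysis}, 3rd ed., Springer, 2014.

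\bibitem{JC} L. Jin and X. Cheng, \textit{Local existence of strong solutions to the generalized MHD equations}, J. Nonlinear Model. Anal., \textbf{6} (2024), 184--193.

\bibitem{JZ1} Q. Jiu and J. Zhao, \textit{A remark on global regularity of 2D generalized magnetohydrodynamic equations}, arXiv:1306.2823.

\bibitem{JZ2} Q. Jiu and J. Zhao, \textit{Global regularity of 2D generalized MHD equations with magnetic diffusion}, arXiv:1309.5819.

\bibitem{J} N. Ju, \textit{The maximum principle and the global attractor for the dissipative 2D quasi-geostrophic equations}, Comm. Math. Phys., \textbf{255} (2005), 161--181.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \textit{Vorticity and incompressible flow}, Cambridge University Press, 2001.

\bibitem{ST} M. Sermange and R. Temam, \textit{Some mathematical questions related to the MHD equations}, Comm. Pure Appl. Math., \textbf{36} (1983), 635--664.

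\bibitem{TYZ} C. V. Tran, X. Yu, and Z. Zhai, \textit{On global regularity of 2D generalized magnetohydrodynamic equations}, J. Differential Equations, \textbf{254} (2013), 4194--4216.

\bibitem{W} J. Wu, \textit{Generalized MHD equations}, J. Differential Equations, \textbf{195} (2003), 284--312.

\bibitem{Y} K. Yamazaki, \textit{On the global regularity of two-dimensional generalized magnetohydrodynamics system}, arXiv:1306.2842.

\bibitem{Ye} Z. Ye, \textit{Remark on the global regularity of 2D MHD equations with almost Laplacian magnetic diffusion}, arXiv:2205.00688.

\bibitem{YX} Z. Ye and X. Xu, \textit{Global regularity of the two-dimensional incompressible generalized magnetohydrodynamics system}, Nonlinear Anal., \textbf{100} (2014), 86--96.

\bibitem{YZ} B. Yuan and J. Zhao, \textit{Global regularity of 2D almost resistive MHD equations}, arXiv:1602.04549.

\end{thebibliography}
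\end{document}
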